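\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{tikz}
\usepackage{enumitem}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Hamiltonian GKM actions on projective threefolds\\ without K\"ahler symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
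\maketitle

\begin{abstract}
We construct infinitely many rational projective threefolds with a K\"ahler form that is invariant under a Hamiltonian $T^2$-action of GKM type, such that no compact K\"ahler manifold with the same integer cohomology ring admits a nontrivial holomorphic circle action. In particular, every K\"ahler metric on these manifolds has finite isometry group. The dimension is the smallest, and the rank of the torus in this dimension the largest, for which this can happen.
\end{abstract}

\section{Introduction}

A Hamiltonian torus action on a compact symplectic manifold preserves a compatible complex structure if it is toric, by Delzant \cite{Delzant}, or if the manifold has dimension $4$, by Karshon \cite{Karshon}. Tolman \cite{Tolman} and Woodward \cite{Woodward} found $T^2$-actions with finitely many fixed points in dimension $6$ for which this fails. Goertsches, Konstantis and Zoller \cite{GKZ} showed that the underlying manifold is nevertheless K\"ahler, and that a symplectic form invariant under such an action can itself be a K\"ahler form. In \cite{GKZ2} they found infinitely many $\CC P^1$-bundles with the same behaviour. Lindsay and Panov \cite{LP} proved that some of Tolman's forms are not K\"ahler, and that a large class of subcircles of her torus preserve no compatible K\"ahler metric.

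Each of these results concerns a given action or a given form. They leave room for a weaker link between the two categories: a K\"ahler manifold with a Hamiltonian torus action with finitely many fixed points might always have \emph{some} K\"ahler structure with \emph{some} holomorphic torus action. This is true for Tolman's manifold. It is diffeomorphic to $\PP(E)$ for a bundle $E\to\CC P^2$ with $c_1=c_2=-1$, see \cite{LP}. One can take for $E$ the unique nontrivial extension of $\mathcal I_p(-2)$ by $\OO(1)$, and this bundle is equivariant for a two-dimensional torus fixing the point $p$.

We show that there is no such link. In Theorem \ref{thm:main} we obtain infinitely many rational projective threefolds $M$ with a K\"ahler form that is invariant under an effective Hamiltonian $T^2$-action of GKM type, such that no compact K\"ahler manifold with the integer cohomology ring of $M$ admits any nontrivial holomorphic circle action. Thus the symmetry cannot be recovered, even in part, by changing the action, the symplectic form, the complex structure or the smooth structure. By the theorems of Karshon and Delzant one can neither lower the dimension nor enlarge the torus. We know of no earlier example of a K\"ahler manifold with these properties.

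The examples are blow-ups of $\CC P^1$-bundles over toric surfaces, of the kind called twisted in \cite{GKZ2}, along an odd cycle of disjoint sections. Using blow-ups to make the cohomology ring remember a configuration of submanifolds is an idea of Voisin \cite{Voisin}. We recover the configuration from the cubic form by Mori theory, as was done in other situations in \cite{CS,CT,LP}. The main new ingredient is an obstruction which excludes all circles at once. It is expressed through a two-valued piecewise linear function on the fan, of the type used by Payne \cite{Payne} for toric vector bundles. The obstruction is proved in Section \ref{sec:obstruction}. In Section \ref{sec:examples} we find a function for which it applies, although the bundle and the sections can be made holomorphic nonequivariantly.

\section{Preliminaries}\label{sec:prelim}

Throughout, $T=T^2$. We identify its integer lattice and its weight lattice with $\ZZ^2$, paired by the standard scalar product. A Hamiltonian $T$-action on a compact symplectic manifold is \emph{of GKM type} if it has finitely many fixed points and the weights at each of them are pairwise linearly independent.

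Let $S$ be a smooth projective toric surface. We denote by $\nu_1,\dots,\nu_k$ the primitive generators of the rays of its fan, in counterclockwise order and with indices modulo $k$, and by $D_i$ the corresponding curves. The cone $\sigma_i$ spanned by $\nu_i$ and $\nu_{i+1}$ corresponds to the fixed point $p_i=D_i\cap D_{i+1}$. With $\tau_i=\det(\nu_i,\cdot)$, the weights at $p_i$ are $\tau_i$ along $D_i$ and $-\tau_{i+1}$ along $D_{i+1}$. We have $\nu_{i-1}+\nu_{i+1}=-D_i^2\,\nu_i$. The lattice $N=H^2(S,\ZZ)$ is generated by the $D_i$, and its intersection form $(\cdot,\cdot)$ is unimodular of signature $(1,k-3)$.

We call a pair $(S,d)$, with $d=(d_1,\dots,d_k)$, \emph{admissible} if $k\geq 7$ is odd, all $D_i^2$ are negative, and the $d_i$ are even integers with $d_i>|D_i^2|$. The classes $D_i$ are then primitive and pairwise nonproportional.

A \emph{marked bundle} of type $(S,d)$ is a complex rank $2$ bundle $V\to S$ with trivialized determinant, together with line subbundles $L_i\subset V|_{D_i}$ of degree $-d_i$, such that $L_i$ and $L_{i+1}$ are different at $p_i$. We use this notion in the smooth and in the holomorphic category. The spheres $C_i=\PP(L_i)$ in the bundle of lines $\PP(V)$ are disjoint. The sphere $C_i$ has self-intersection $2d_i$ in $\PP(V|_{D_i})$, so its normal bundle in $\PP(V)$ has degree
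\[
n_i=D_i^2+2d_i>2 .
\]
Let $M(V)$ be the blow-up of $\PP(V)$ along all $C_i$, with exceptional divisors $E_i$. It is simply-connected, and its cohomology is torsion-free and concentrated in even degrees.

Put $\zeta=c_1(\OO_{\PP(V)}(1))$. We write classes in $H=H^2(M(V),\ZZ)$ as
\[
x=s\zeta+\alpha-\sum_i z_iE_i,\qquad \alpha\in N,
\]
and use primed coordinates for a second class $x'$. From $\zeta^3=-c_2(V)$, $\zeta\cdot C_i=d_i$ and $E_i^3=-n_i$ one computes the quadratic form $q_x(x')=x\cdot x'^2$:
\begin{equation}\label{eq:q}
\begin{split}
q_x(x')={}&-c_2(V)ss'^2+s(\alpha',\alpha')+2s'(\alpha,\alpha')\\
&-\sum_i\Big[z_i'^2\big((\alpha,D_i)+d_is-n_iz_i\big)+2z_iz_i'\big((\alpha',D_i)+d_is'\big)\Big].
\end{split}
\end{equation}
For $\beta\in N$ this gives
\begin{equation}\label{eq:beta}
x\cdot\beta\cdot x'=s(\beta,\alpha')+s'(\beta,\alpha)-\sum_i z_iz_i'(\beta,D_i).
\end{equation}
In particular $\beta\beta'=(\beta,\beta')f$ for $\beta,\beta'\in N$, where $f$ is the class of a fiber, $f\cdot x=s$.

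We now attach some planar geometry to an admissible pair. Put $\varepsilon_i=(-1)^i$. As $k$ is odd and the $d_i$ are even, there is a unique sequence of weights $y_i\in\ZZ^2$, $i\in\ZZ$, with
\begin{equation}\label{eq:y}
y_i-y_{i-1}=-\varepsilon_id_i\tau_i,\qquad y_{i+k}=-y_i .
\end{equation}
It is given by $y_0=\frac12\sum_{i=1}^k\varepsilon_id_i\tau_i$. Since $y_{i-1}$ and $y_i$ agree on $\nu_i$, the formula
\[
\Phi(\nu)=|\langle y_i,\nu\rangle|,\qquad \nu\in\sigma_i,
\]
defines a continuous piecewise linear function on $\RR^2$. For an affine line $\ell\subset\RR^2$ we set
\[
\Gamma(\ell)=\Phi(a)+\Phi(b)-\Var_{[a,b]}\Phi ,
\]
where $\Var$ is the total variation and $a,b$ are points far out on the two ends of $\ell$. This does not depend on $a$ and $b$. We will consider three conditions. The first is
\begin{enumerate}[label=(\Alph*)]
\item $\langle y_i,\nu_i\rangle>0$ for $1\leq i\leq k$, and $\det(y_0,y_i)>0$ for $1\leq i\leq k-1$.
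\end{enumerate}
If it holds, then $y_0$ is positive on $\nu_1$ and negative on $\nu_0=\nu_k$. The zero set of $\Phi$ is therefore the closed ray $\rho$ through the point $\langle y_0,\nu_1\rangle\nu_0-\langle y_0,\nu_0\rangle\nu_1$, which is interior to $\sigma_0$. A weight $y$ takes the value $-\det(y_0,y)$ at this point. Hence
\begin{equation}\label{eq:signs}
y_i>0\ \text{ on }\sigma_i\setminus\{0\}\quad\text{and}\quad y_i<0\ \text{ on }\rho\setminus\{0\},\qquad 1\leq i\leq k-1 .
\end{equation}
The other two conditions are
\begin{enumerate}[label=(\Alph*),start=2]
\item $\Gamma(\ell)>0$ for every affine line $\ell$ disjoint from $\rho$.
\item $\sum_{i=1}^k\det(y_{i-1},y_i)<0$.
\end{enumerate}

\section{K\"ahler structures and circle actions via the cohomology ring}\label{sec:obstruction}

In this section we prove that the cohomology ring of $M(V)$ determines the shape of all its uniruled K\"ahler realizations, and that conditions (A) and (B) leave no room for a circle action on them.

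\begin{thm}\label{thm:obstruction}
Let $V$ be a smooth marked bundle of admissible type $(S,d)$. Let $Y$ be a compact K\"ahler manifold with $H^*(Y,\ZZ)\cong H^*(M(V),\ZZ)$ as graded rings. Then:
\begin{enumerate}[label=(\alph*)]
\item $Y$ is projective. If $Y$ is uniruled, then it is biholomorphic to $M(V')$ for a holomorphic marked bundle $V'$ of type $(S,d)$.
\item If $(S,d)$ satisfies {\rm (A)} and {\rm (B)}, then every holomorphic circle action on $Y$ is trivial.
\end{enumerate}
\end{thm}

After multiplying by $-1$ if necessary, we can identify $H^2(Y,\ZZ)$ with $H$ in such a way that the cubic forms agree. We first determine the classes $x$ for which $q_x$ has small rank. This is also needed on the subspaces that arise from blowing down.

Let $I\subset\ZZ/k$. We call a subspace of $H\otimes\RR$ \emph{standard with index set $I$} if it is given by equations $z_j=\kappa_js$ for $j\notin I$, where $\kappa_j=0$ whenever $j-1$ or $j+1$ lies in $I$. Such a subspace contains $N$ and the $E_i$ with $i\in I$, and it has coordinates $s$, $\alpha$ and $z_i$, $i\in I$. For $i\in I$ let $m_i\in\{0,1,2\}$ be the number of neighbours of $i$ in $I$. We put
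\[
\Lambda_i=\{0,\,1,\,2d_i/D_i^2\},
\]
and note that the last element is smaller than $-2$.

\begin{lem}\label{lem:rank}
Let $x\neq0$ lie in the complexification of a standard subspace with index set $I$, and consider $q_x$ as a form on this space.
\begin{enumerate}[label=(\alph*)]
\item If $x=z(\kappa D_i-E_i)$ with $i\in I$, then $\rk q_x$ is $2$ for $\kappa=0$, is $2+m_i$ for $\kappa\in\Lambda_i\setminus\{0\}$, and is $3+m_i$ for $\kappa\notin\Lambda_i$.
\item We always have $\rk q_x\geq2$. If equality holds, then one of the following is true:
\begin{enumerate}[label=(\roman*)]
\item $x=\alpha\in N\otimes\CC$ with $(\alpha,D_i)=0$ for all $i\in I$, and $q_x=s'\cdot(2(\alpha,\alpha')+cs')$ for a constant $c$.
\item $x=z(\kappa D_i-E_i)$ with $i\in I$ and $\kappa\in\Lambda_i$, where $\kappa=0$ if $m_i>0$. Moreover $q_x=z(\kappa s'-z_i')\cdot h(x')$ for a linear form $h$ with $h|_N=2(\cdot,D_i)$ and $|h(x)|>2|z|$.
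\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
For $x$ as in (a), formula \eqref{eq:q} reads
\[
z^{-1}q_x=2(\alpha',D_i)(\kappa s'-z_i')-(\kappa D_i^2-n_i)z_i'^2-2d_is'z_i'-\kappa(z_{i-1}'^2+z_{i+1}'^2).
\]
Here $z'_{i\pm1}=0$ if $i\pm1\notin I$. Modulo $\kappa s'-z_i'$, the two middle terms add up to
\[
-\kappa(\kappa-1)(\kappa D_i^2-2d_i)s'^2 .
\]
This proves (a) and the factorization in (ii). Evaluating at $x'=x$ gives $h(x)=z(3\kappa D_i^2-n_i)$. For the three elements of $\Lambda_i$ the bracket equals $-n_i$, $2D_i^2-2d_i$ and $4d_i-D_i^2$, and each of these has absolute value greater than $2$.

Now let $\rk q_x\leq2$. As $q_x$ restricts to $s(\cdot,\cdot)$ on $N$, we have $s=0$. So $z_j=0$ for $j\notin I$, and $N$ is isotropic for $q_x$. By \eqref{eq:beta} the rank of $q_x$ is then at least twice the dimension of the span of $\alpha$ and those $D_i$ with $z_i\neq0$. This span is therefore a line, and at most one $z_i$ is nonzero. If one is, we are in the situation of (a) and obtain (ii). Otherwise
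\[
q_x=2s'(\alpha,\alpha')+cs'^2-\sum_{i\in I}(\alpha,D_i)z_i'^2,
\]
and we obtain (i).
\end{proof}

The next argument is a variant of a lemma of Deligne used in \cite{Voisin}.

\begin{lem}
We have $h^{2,0}(Y)=0$. Hence $Y$ is projective and $\Pic Y=H$.
\end{lem}

\begin{proof}
Let $\lambda\in S^1$ act on $H^{p,q}(Y)$ by $\lambda^{p-q}$. This preserves the cubic form. By Lemma \ref{lem:rank} with $I=\ZZ/k$, the classes with $\rk q_x\leq2$ form the union of the lines $\CC E_i$. The circle thus preserves each of these lines, and it fixes $E_i$ because $E_i^3\neq0$.

The two linear factors $z_i'$ and $2(\alpha',D_i)+2d_is'-n_iz_i'$ of $q_{E_i}$ do not vanish on $E_i$, so they are invariant as well. Hence they vanish on $H^{2,0}\oplus H^{0,2}$. The common kernel of all these forms has dimension at most one, since the $D_i$ span $N$. So $2h^{2,0}\leq 1$.
\end{proof}

We will use the cone theorem and the classification of extremal rays in the following form \cite{Mori}.

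\begin{thm}[Mori]\label{thm:mori}
Let $Z$ be a smooth projective threefold and $G$ a nef class, possibly zero. Suppose that there is a curve on which $G$ vanishes and $K_Z$ is negative. Then there is a $K_Z$-negative extremal ray on which $G$ vanishes. The contraction $Z\to Z'$ of any $K_Z$-negative extremal ray identifies $\Pic Z'$ with the group of classes of degree zero on the ray. If $Z$ has Picard number at least $3$, then the contraction is one of the following:
\begin{enumerate}[label=(\arabic*)]
\item the blow-up of a smooth curve in a smooth projective threefold;
\item the contraction of a divisor to a point;
\item a conic bundle over a smooth projective surface.
\end{enumerate}
\end{thm}

We call a ray or its contraction \emph{vertical} if all classes in $N$ have degree zero on it. A \emph{reduction} of $Y$ is a threefold $Z$ obtained from $Y$ by a sequence of vertical contractions of type (1). We regard $H^2(Z,\ZZ)=\Pic Z$ as a saturated sublattice of $H$ containing $N$.

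\begin{lem}\label{lem:step}
For every reduction $Z$, the subspace $H^2(Z,\RR)$ is standard, say with index set $I$. There is no contraction of type {\rm (2)} on $Z$. For a contraction of type {\rm (1)} with exceptional divisor $E$ there are two possibilities:
\begin{enumerate}[label=(\roman*)]
\item It is not vertical, $E=\alpha\in N$ with $(\alpha,\alpha)\neq0$ and $(\alpha,D_i)=0$ for $i\in I$, and $N\cap\Pic Z'=\alpha^\perp$.
\item It is vertical, $E=z(\kappa D_i-E_i)$ as in Lemma \ref{lem:rank}\,(b)(ii) with $z=\pm1$, and $H^2(Z',\RR)$ is standard with index set $I\setminus\{i\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction we may assume that $H^2(Z,\RR)$ is standard. The exceptional divisor of a contraction of type (2) would have $\rk q_E\leq1$, which is impossible.

For type (1), let $R$ be the integral linear form given by the degree on a fiber of the ruled surface $E$. Then $R(E)=-1$. The form $q_E$ vanishes on $\ker R=H^2(Z')$, so $R$ divides $q_E$ and Lemma \ref{lem:rank}\,(b) applies.

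In case (i) of that lemma the factor $s'$ vanishes on $E$, so $R$ is a multiple of the other factor. This gives (i).

In case (ii), $z$ is an integer. If $R$ were a multiple of $h$, then $R(D_{i+1})=-2/h(E)$ would not be an integer. Hence $R=(\kappa s'-z_i')/z$, and $R(E_i)=1/z$ forces $z=\pm1$. The kernel of $R$ is standard because $\kappa=0$ if $m_i>0$.
\end{proof}

From now on we assume that $Y$ is uniruled. We use that the general member of a covering family of rational curves is free and misses any given subvariety of codimension two \cite[II.3.7, II.3.11]{Kollar}.

\begin{lem}\label{lem:cover}
There is a covering family of rational curves on $Y$ of anticanonical degree $2$ whose class is a multiple of $f$.
\end{lem}

\begin{proof}
We perform vertical contractions of type (1) as long as possible. The resulting reduction $Z$ is uniruled, so it has a contraction $Z\to Z'$ which is a conic bundle or as in Lemma \ref{lem:step}\,(i). All exceptional divisors that occur have $s=0$, so it suffices to find the family on $Z$ or $Z'$.

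For a conic bundle, the sublattice $N\cap\Pic Z'$ has corank at most one in $N$. It therefore contains a class $\beta$ with $(\beta,\beta)\neq0$. Then $\beta^2=(\beta,\beta)f$ is a multiple of the class of the conics, and we take these as our family.

In the other case, let $B\subset Z'$ be the center of the blow-up. It is rational because $b_3(Y)=0$, and its normal bundle has degree $-\alpha^3=0$. Thus $-K_{Z'}\cdot B=2$, and $B$ moves in an irreducible family of dimension at least $2$. Its class is $-E^2=-(\alpha,\alpha)f$.

For an ample class $x$ on $Z'$ the form $q_x$ is nondegenerate with exactly one positive direction. It restricts to $s(\cdot,\cdot)$ on $\alpha^\perp$, and $\alpha^\perp$ contains a negative definite plane. Hence $s>0$. As $x\cdot B>0$, it follows that $(\alpha,\alpha)<0$, so $\alpha^\perp$ is indefinite.

Suppose that the family sweeps out only a surface, and let $x=s\zeta+\gamma-\sum z_iE_i$ now be the class of this surface. On a resolution of it the general member has positive self-intersection, since the family has dimension at least $2$. The general member is also orthogonal to $\alpha^\perp$. By the Hodge index theorem, $s(\beta,\beta)=x\cdot\beta^2\leq0$ for all $\beta\in\alpha^\perp$, so $s=0$. By the same theorem all these $\beta$ are then numerically trivial on the surface, that is, $x\cdot\beta=0$.

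By \eqref{eq:beta}, the class $\gamma$ and all $D_i$ with $z_i\neq0$ are multiples of $\alpha$. But $z_i\neq 0$ requires $i\in I$, and then $(\alpha,D_i)=0\neq D_i^2$. So $x$ is a multiple of $\alpha=E$. This is impossible for a nonzero class from $Z'$.
\end{proof}

\begin{lem}\label{lem:nef}
The nef classes of $Y$ that lie in $N\otimes\RR$ form a set with nonempty interior in $N\otimes\RR$.
\end{lem}

\begin{proof}
The curves from Lemma \ref{lem:cover} form a two-dimensional component of the Chow variety. Let $W$ be a smooth projective resolution of this component and $U$ the normalization of the family over $W$, with maps $p\colon U\to W$ and $\mu\colon U\to Y$. The map $\mu$ is generically finite, and it is finite on each fiber of $p$. All fibers of $p$ are curves, and the general one is $\CC P^1$.

Let $A\subset W$ be a general very ample curve and $\beta\in N$. As $\mu^*\beta$ has degree zero on the fibers of $p$, its square on the surface $p^{-1}(A)$ is nonpositive. This square equals $(\beta,\beta)\,f\cdot\mu_*p^*A$. Since $N$ is indefinite, it vanishes for every $\beta$.

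The line bundle $\mu^*\beta$ is trivial on the generic fiber, so it is represented by a divisor whose components lie over curves in $W$. On $p^{-1}(A)$ this divisor is supported in fibers and has square zero. By Zariski's lemma it is a combination of whole fibers there. Consequently $\mu^*\beta=p^*\beta_W$ for a $\QQ$-divisor $\beta_W$ on $W$.

For $\gamma\in\NS(W)$ and $x=\mu_*p^*\gamma$, the product $x\cdot\beta=\mu_*p^*(\gamma\cdot\beta_W)$ is a multiple of $f$ for all $\beta\in N$. By \eqref{eq:beta} this means $x\in N$. Since $\mu_*p^*\beta_W=(\deg\mu)\beta$, the map
\[
\mu_*p^*\colon\NS(W)\otimes\RR\longrightarrow N\otimes\RR
\]
is surjective.

It remains to show that $\mu_*p^*A$ has nonnegative degree on every irreducible curve $C\subset Y$. This is clear unless $C\subset\mu(p^{-1}(A'))$ for all $A'\in|A|$. In that case all fibers of $\mu$ over $C$ have positive dimension, so some surface $F\subset U$ is mapped onto $C$. The general member of the family misses $C$, so $p(F)\neq W$. Therefore $F$ contains a component of a fiber of $p$. This component is mapped onto $C$, so every class in $N$ has degree zero on $C$.
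\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}\,(a)]
Choose $G$ in the interior of the set from Lemma \ref{lem:nef}. On any reduction, $G$ is nef, it vanishes on the curves from Lemma \ref{lem:cover}, and every ray on which it vanishes is vertical. By Theorem \ref{thm:mori} and Lemma \ref{lem:step} we reach a reduction $Z_0$ with a vertical conic bundle $Z_0\to S'$.

The class of the conics is $mf$ for an integer $m$. Thus $\Pic S'$ is spanned by $N$ and the $E_i$ with $i$ in the index set of $Z_0$. As $E_i^3\neq0$, this index set is empty and $\Pic S'=N$. The form $(\cdot,\cdot)$ is $m$ times the intersection form of $S'$, so $m=1$ by unimodularity and the Hodge index theorem. The image of $\zeta$ in $\Pic Z_0$ has degree one on the conics. It would have degree $\frac12$ on a line in a singular conic, so there are no singular conics, and $Z_0=\PP(V')$ for a holomorphic bundle $V'$.

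Next we identify the base. Each index $i$ was removed in exactly one contraction $Z\to Z'$. Let $B_i\subset Z'$ be its center. By \eqref{eq:beta} we have $\beta\cdot B_i=-\beta\cdot E^2=(\beta,D_i)$ for $\beta\in N$. So $B_i$ maps birationally onto an irreducible curve $D_i'\subset S'$ of class $D_i$. The $D_i'$ satisfy the same linear equivalences as the $D_i$, and two of them meet only if their indices are adjacent. By \cite{Cox} there is a morphism $S'\to S$ which pulls back $D_i$ to $D_i'$. It induces an isometric isomorphism of Picard groups, so it has degree one and contracts no curve. Hence $S'=S$, and $B_i$ is a section over $D_i$.

Now we determine the class $E=z(\kappa D_i-E_i)$ of the exceptional divisor over $B_i$. The preimage $P\subset Z'$ of $D_i$ is the ruled surface $\PP(V'|_{D_i})$ blown up in $m_i$ points, one for each neighbour of $i$ whose center has already been blown up. Its strict transform in $Z$ is isomorphic to $P$ and has class
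\[
D_i-E=-z\big((\kappa-z)D_i-E_i\big).
\]
The quadratic form of this class has rank at most $b_2(P)=2+m_i$. Lemma \ref{lem:rank}\,(a) gives $\kappa-z\in\Lambda_i$. The only elements of $\Lambda_i$ at distance one are $0$ and $1$. So either $E=E_i$, or $E=D_i-E_i$ and $m_i=0$.

The indices of the second kind are blown up before both of their neighbours. Since blow-ups over disjoint curves of $S$ commute, we may blow them up first. Contracting the strict transforms of the corresponding ruled surfaces, which have class $E_i$, then replaces $\PP(V')$ by an elementary transform. We may thus assume that $E=E_i$ for all $i$.

If a neighbour $j$ is blown up before $i$, then $E_j\cdot B_i=-E_jE_i^2=0$. As $B_i\not\subset E_j$, the two are disjoint. The centers are therefore disjoint sections in $\PP(V')$ itself. The normal bundle of $B_i$ has degree $-E_i^3=n_i$, so $B_i$ has self-intersection $2d_i$ in $\PP(V'|_{D_i})$. In particular $c_1(V')$ is even on every $D_i$, and after tensoring with a line bundle $\det V'$ is trivial. Then $B_i=\PP(L_i)$ with $\deg L_i=-d_i$.
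\end{proof}

We turn to part (b). Suppose that $Y$ has a nontrivial holomorphic circle action. As $Y$ is projective with $b_1=0$, the action extends to an algebraic $\CC^*$-action. So $Y$ is uniruled, and $Y=M(V')$ by part (a).

The action of a connected group descends to $\PP(V')$ and to $S$, and it preserves the $C_i$ and the $D_i$. On $S$ it is therefore given by a one-parameter subgroup $\xi\in\ZZ^2$ of the open torus. Since $\Pic S$ is torsion-free, a double cover of $\CC^*$ acts on $V'$, preserving the trivialization of the determinant. Part (b) thus follows from the next proposition.

\begin{prop}\label{prop:noaction}
Let $V'$ be a holomorphic marked bundle whose type is admissible and satisfies {\rm (A)} and {\rm (B)}. Then every $\CC^*$-action on $V'$ which covers a one-parameter subgroup $\xi$ and preserves the $L_i$ and the trivialization of the determinant is trivial.
\end{prop}

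\begin{proof}
\emph{The weights.} Let $r_i$ be the weight of $L_i$ at $p_i$. The weight of $L_i$ at $p_{i-1}$ is $-r_{i-1}$, because $L_{i-1}$ and $L_i$ span the fiber there. Hence $r_i+r_{i-1}=-d_i\langle\tau_i,\xi\rangle$. As $k$ is odd, this cyclic system has only one solution, and by \eqref{eq:y} it is
\[
r_i=\varepsilon_iw_i,\qquad w_i=\langle y_i,\xi\rangle .
\]
If $\xi=0$, then all weights vanish and the action is trivial. We assume $\xi\neq0$ and derive a contradiction. The finite kernel of $\xi$ acts trivially on the fibers over the $p_i$, hence on $V'$. So we may assume that $\xi$ is primitive.

\emph{Invariant sections.} Over the affine chart $\CC^2$ around $p_i$ choose sections $e_i^+,e_i^-$ of weights $w_i,-w_i$ with the following properties. They form a basis at each point of the two axes, $e_i^{\varepsilon_i}$ spans $L_i$ along $D_i$, and $e_i^{-\varepsilon_i}$ spans $L_{i+1}$ along $D_{i+1}$. Such sections exist on each axis, because an invariant line subbundle over an affine line is trivial and has an invariant complement. They can be matched at $p_i$ and then extended to $\CC^2$ with the same weights. We arrange $e_{i+k}^\pm=e_i^\mp$. Note that $L_i$ is spanned by $e_{i-1}^{\varepsilon_i}$ in one chart and by $e_i^{\varepsilon_i}$ in the other.

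Let $\chi^y$ be the character of weight $y$. Let $\eta$ be a primitive weight with $\langle\eta,\xi\rangle=0$, and put $t=\chi^\eta$. The invariant rational functions on $S$ form the field $\CC(t)$. For each $i$, the sections
\[
g_i^\pm=\chi^{\pm y_i}e_i^\pm
\]
are invariant, are regular on the open torus, and form a basis of the $\CC(t)$-vector space of invariant rational sections.

For $0\neq u\in\CC(t)$ and $\nu\in\RR^2$ put
\[
o_\nu(u)=\begin{cases}\langle\eta,\nu\rangle\ord_0u&\text{if }\langle\eta,\nu\rangle\geq0,\\ -\langle\eta,\nu\rangle\ord_\infty u&\text{if }\langle\eta,\nu\rangle\leq0,\end{cases}
\]
and $o_\nu(0)=\infty$. This is the monomial valuation given by $\nu$. For an invariant rational section $v=u^+g_i^++u^-g_i^-\neq0$ we define
\begin{equation}\label{eq:psi}
\psi_v(\nu)=\min\big\{o_\nu(u^+)+\langle y_i,\nu\rangle,\ o_\nu(u^-)-\langle y_i,\nu\rangle\big\},\qquad \nu\in\sigma_i .
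\end{equation}
At $\nu_i$, the formulas for $\sigma_{i-1}$ and $\sigma_i$ both give the order of vanishing of $v$ along $D_i$. So $\psi_v$ is a continuous function on $\RR^2$.

In the direction $\xi$, the terms in \eqref{eq:psi} have slopes $w_i$ and $-w_i$. Therefore $\psi_v$ and $\Phi$ have the same total variation on every segment parallel to $\xi$. The function $g_i^+\wedge g_i^-=e_i^+\wedge e_i^-$ is a unit at $p_i$, so $o_\nu(v\wedge v')\geq\psi_v(\nu)+\psi_{v'}(\nu)$ for any two invariant sections. For a segment $[a,b]$ parallel to $\xi$ we obtain
\begin{equation}\label{eq:estimate}
o_b(v\wedge v')\geq\psi_v(a)+\psi_{v'}(b)-\Var_{[a,b]}\Phi .
\end{equation}
We will apply this on the two lines $\ell_\pm=\{\eta=\pm1\}$, where the left-hand side is $\ord_0(v\wedge v')$ and $\ord_\infty(v\wedge v')$, respectively. If $v$ and $v'$ are regular on the open torus, then $v\wedge v'$ is a Laurent polynomial in $t$. It is zero as soon as the sum of these two orders is positive.

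\emph{Two special sections.} We claim that if $\Phi(\xi)>0$, then there is an invariant section $v$, regular on the open torus, with $\psi_v=\Phi$ on a conical neighbourhood of $\xi$. Let $\xi\in\sigma_j$ with $\xi\neq\nu_{j+1}$, and take $v=g_j^\pm$, with the sign of $w_j$. The claim is clear if $\xi$ is interior to $\sigma_j$.

If $\xi=\nu_j$, then $w_{j-1}=w_j$ and $v$ vanishes along $D_j$. By \eqref{eq:psi} this forces $v=u\,g_{j-1}^\pm$ with $u\in\CC(t)$, that is,
\[
e_j^\pm=u\,\chi^{\pm\varepsilon_jd_j\tau_j}e_{j-1}^\pm .
\]
On the fixed curve $D_j$ these two sections trivialize one eigenbundle over the two charts. This eigenbundle is $L_j$ or a complement of it, and has degree $\mp\varepsilon_jd_j$. Since $\chi^{\tau_j}$ is a coordinate on $D_j$ vanishing at $p_j$, the function $u$ is constant. This proves the claim.

In the same way, if $\Phi(-\xi)>0$, there is such a section $v'$ with $\psi_{v'}=\Phi$ near $-\xi$.

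\emph{First case: $\rho\not\subset\RR\xi$.} Both $v$ and $v'$ exist. We choose the sign of $\eta$ so that $\ell_+$ meets $\rho$, say in the point $r$. Then $\ell_-$ is disjoint from $\rho$.

Number the cones met by $\ell_+$ by consecutive integers, with $r\in\sigma_0$. The weight $y_0$ vanishes at $r$ and increases along $\ell_+$ in the direction of increasing index. For $i>0$, by \eqref{eq:signs}, the weight $y_i$ is negative at $r$ and positive on $\ell_+\cap\sigma_i$. For $i<0$, the weight $y_i=-y_{i+k}$ is negative on $\ell_+\cap\sigma_i$ and positive at $r$. So all these $y_i$ increase strictly in the same direction. In other words,
\begin{equation}\label{eq:monotone}
\text{the $w_i$ of the cones met by $\ell_+$ are nonzero and have the same sign.}
\end{equation}
Thus $\Phi$ decreases along $\ell_+$ to the value zero and then increases, so $\Gamma(\ell_+)=0$. By \eqref{eq:estimate} and (B),
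\[
\ord_0(v\wedge v')+\ord_\infty(v\wedge v')\geq\Gamma(\ell_+)+\Gamma(\ell_-)>0 .
\]
Hence $v\wedge v'=0$, and $\psi_v-\psi_{v'}$ is constant on $\ell_+$. It follows that $\psi_v$ tends to $+\infty$ at both ends of $\ell_+$, so it attains a minimum at some $\nu\in\ell_+$.

The point $\nu$ is not interior to a cone, because there $\psi_v$ is a minimum of strictly monotone functions. So it lies on the ray through some $\nu_i$. Consider the leading coefficient of $v$ along $D_i$, a nonzero rational section of $V'|_{D_i}$. If it lies in $L_i$, put $\varepsilon=\varepsilon_i$; otherwise put $\varepsilon=-\varepsilon_i$. In either case it has a nonzero $e_{i-1}^\varepsilon$-component and a nonzero $e_i^\varepsilon$-component. So for both adjacent cones the minimum in \eqref{eq:psi} is attained at $\nu$ by the term with sign $\varepsilon$.

These two terms fit together to a function on $\ell_+$ near $\nu$ which bounds $\psi_v$ from above and agrees with it at $\nu$. Its slopes are $\varepsilon w_{i-1}$ and $\varepsilon w_i$, so it is strictly monotone by \eqref{eq:monotone}. This contradicts the minimality of $\psi_v(\nu)$.

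\emph{Second case: $\rho\subset\RR\xi$.} Inverting the action if necessary, we have $\xi\in\rho$, and $v'$ exists. Now let $v$ be either of $g_0^+$ and $g_0^-$.

The weight $y_0$ is a multiple of $\eta$. So at points $a\in\ell_\pm$ far out in the direction $\xi$, the function $\Phi$ has a constant value $\gamma>0$, while $\psi_v(a)$ is $\gamma$ on one line and $-\gamma$ on the other. By \eqref{eq:signs}, $\Phi$ is nonincreasing in the direction $\xi$. For $b$ far out in the direction $-\xi$ we therefore have $\Var_{[a,b]}\Phi=\Phi(b)-\gamma$, and the right-hand side of \eqref{eq:estimate} equals $\psi_v(a)+\gamma$. The sum over the two lines is $2\gamma>0$.

Hence $g_0^+\wedge v'=g_0^-\wedge v'=0$, which contradicts $v'\neq0$.
\end{proof}

\section{The examples}\label{sec:examples}

Conditions (B) and (C) pull in opposite directions. We first show that they can hold together.

\begin{lem}\label{lem:data}
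For every sufficiently large odd $k$ there is an admissible pair $(S,d)$ with $k$ rays which satisfies {\rm (A)}, {\rm (B)} and {\rm (C)}.
\end{lem}

\begin{proof}
The definitions of $y_i$, $\Phi$ and the three conditions make sense for any $d\in\RR^k$. We begin with a vector $d^0\geq0$ with only five nonzero entries. Put $b_0=(1,1)$ and consider the following data.
\[
\begin{array}{c|ccccc}
j&1&2&3&4&5\\\hline
u_j&(2,1)&(0,1)&(-1,2)&(-3,1)&(-1,-1)\\
b_j&(0,3)&(-6,3)&(0,6)&(-2,0)&(-1,-1)\\
l_j&1&6&-3&2&1\\
\langle b_j,u_j\rangle&3&3&12&6&2\\
\det(b_0,b_j)&3&9&6&2&0\\
\det(b_{j-1},b_j)&3&18&-36&12&2
\end{array}
\]
We have $b_j-b_{j-1}=l_j\det(u_j,\cdot)$ and $b_5=-b_0$. The $b_j$ form the following path, in which the edge with negative coefficient is dashed.
\begin{center}
\begin{tikzpicture}[scale=0.65]
\draw[step=1,dotted,gray] (-7.5,-2.5) grid (2.5,6.5);
\draw[very thick] (1,1)--(0,3)--(-6,3);
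\draw[very thick,dashed] (-6,3)--(0,6);
\draw[very thick] (0,6)--(-2,0)--(-1,-1);
\foreach \p in {(1,1),(0,3),(-6,3),(0,6),(-2,0),(-1,-1)} \fill \p circle (3.5pt);
\draw (0,0) circle (3.5pt);
\node[right] at (0,0) {$0$};
\node[right] at (1,1) {$b_0$};
\node[right] at (0,3) {$b_1$};
\node[left] at (-6,3) {$b_2$};
\node[right] at (0,6) {$b_3$};
\node[left] at (-2,0) {$b_4$};
\node[below] at (-1,-1) {$b_5$};
\end{tikzpicture}
\end{center}

The $u_j$ span a complete fan, in counterclockwise order, and $\det(u_5,u_1)=1$. We leave this last cone alone and subdivide the other four to obtain a smooth fan with $\nu_1=u_1$ and $\nu_k=u_5$. Repeatedly blowing up all fixed points other than $p_0$ makes all $D_i^2$ negative. With at most one more blow-up in each of the four sectors we arrange that $u_3$ has even index and the other $u_j$ have odd index. Further blow-ups in pairs give every larger odd $k$.

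Let $d^0_i=|l_j|$ if $\nu_i=u_j$, and $d_i^0=0$ otherwise. Then the sequence $y_0,\dots,y_k$ runs through $b_0,\dots,b_5$, with repetitions. The table shows that (A) holds. So does (C), the sum being $-1$.

We check (B). Let $\ell$ be disjoint from $\rho$. Then $\Phi|_\ell$ is positive, and it is locally convex except where $\ell$ crosses the ray through $u_3$. Unless it has a strict local maximum there, it is first nonincreasing and then nondecreasing, and $\Gamma(\ell)=2\min_\ell\Phi>0$.

If there is a strict local maximum, then the direction of $\ell$ is annihilated by a weight
\[
y=\theta b_2+(1-\theta)b_3=(-6\theta,6-3\theta),\qquad 0<\theta<1 .
\]
After rescaling we have $\ell=\{y=1\}$, and the local maximum has value $1$. The line crosses the rays through $u_2$ and $u_4$ at $u_2/(6-3\theta)$ and $u_4/(6+15\theta)$. The slope of $\Phi$ changes sign at both points, since $y$ is a positive combination of $b_1,b_2$ and also of $b_3,b_4$. So these points are the minima of the two convex pieces, and
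\[
\frac12\,\Gamma(\ell)=\frac1{2-\theta}+\frac2{2+5\theta}-1=\frac{5\theta^2-5\theta+2}{(2-\theta)(2+5\theta)}>0 .
\]

Conditions (A) and (C) are open in $d$, and we claim that (B) also holds near $d^0$. It suffices to consider lines at distance one from the origin. Those disjoint from $\rho$ form a compact set, which varies continuously with $d$. On such a line, with unit direction $\xi$, the sign of the slope of $\Phi$ can change only on a ray $\RR_+\nu_i$ with $\langle y_{i-1},\xi\rangle\langle y_i,\xi\rangle\leq0$. As $\langle y_{i-1},\nu_i\rangle=\langle y_i,\nu_i\rangle\neq0$, the angle between $\pm\xi$ and $\nu_i$ is then bounded below, uniformly for $d$ near $d^0$. All these points therefore lie in a fixed disc, and $\Gamma(\ell)$ can be computed on the segment of $\ell$ inside that disc. It thus depends continuously on $(\ell,d)$, which proves the claim.

Finally, we move $d^0$ slightly to a vector with positive rational entries and multiply by a large, sufficiently divisible integer. The three conditions are invariant under scaling, and the resulting pair is admissible.
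\end{proof}

For the rest of the section we fix such a pair and put
\[
c=-\sum_{i=1}^k\det(y_{i-1},y_i)>0 .
\]
The construction in the next lemma is a special case of the one in \cite{GKZ2}.

\begin{lem}\label{lem:equivariant}
There is a smooth $T$-equivariant marked bundle $V$ of type $(S,d)$ with weights $\pm y_i$ at $p_i$. It has $c_2(V)=c$.
\end{lem}

\begin{proof}
By \eqref{eq:y} there is an equivariant Hermitian line bundle $L_i\to D_i$ of degree $-d_i$ with weights $\varepsilon_iy_{i-1}$ at $p_{i-1}$ and $\varepsilon_iy_i$ at $p_i$. At $p_i$ the bundles $L_{i+1}$ and $L_i^{-1}$ have the same weight. So the bundles $L_i\oplus L_i^{-1}$ glue to an equivariant $\SU(2)$-bundle over $D=\bigcup D_i$ in which $L_i\neq L_{i+1}$ at $p_i$.

We extend it by an equivariant retraction to the preimage of a collar of the boundary of the moment polygon. The rest of $S$ is the product of $T$ with a disc. As $\SU(2)$-bundles over a circle are trivial, the bundle extends over this part too. We give it an invariant smooth structure. The $L_i$ are smooth, being eigenbundles of the circle fixing $D_i$.

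Put $\varphi_i=\langle y_i,\nu_i\rangle$. Then $y_i=\varphi_{i+1}\tau_i-\varphi_i\tau_{i+1}$, and therefore
\[
y_i-y_{i-1}=(\varphi_{i-1}+\varphi_{i+1}+D_i^2\varphi_i)\tau_i .
\]
The localization formula and the identity $\det(y_i,\tau_i)=\varphi_i$ give
\[
-c_2(V)=\sum_{i=1}^k\frac{y_i^2}{-\tau_i\tau_{i+1}}=\sum_{i=1}^k\varphi_i(\varphi_{i-1}+\varphi_{i+1}+D_i^2\varphi_i)=\sum_{i=1}^k\det(y_{i-1},y_i).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:holomorphic}
The bundle $V$ has a holomorphic structure for which all $L_i$ are holomorphic.
\end{lem}

\begin{proof}
Let $Q$ be a set of $c$ points in the open torus; this is where we use (C). Since $H^0(S,K_S)=0$, the Serre construction \cite[Theorem 5.1.1]{HL} gives a locally free extension
\[
0\longrightarrow\OO_S\longrightarrow V'\longrightarrow\mathcal I_Q\longrightarrow0 .
\]
It has trivial determinant and $c_2(V')=c$. Its restriction to $D_i$ is an extension of $\OO$ by $\OO$, hence trivial. A general map $D_i\to\CC P^1$ of degree $d_i$ defines a line subbundle $L_i'$ of degree $-d_i$, and these subbundles make $V'$ a holomorphic marked bundle.

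Over each $D_i$ there is a smooth determinant-preserving isomorphism $V'\to V$ which maps $L_i'$ to $L_i$. Its values at the two fixed points can be prescribed, subject to these conditions. So we obtain such an isomorphism over $D$. As $\mathrm{SL}(2,\CC)$ is $2$-connected, the only obstruction to extending it over $S$ lies in $H^4(S,D;\ZZ)\cong H^4(S,\ZZ)$. It is $c_2(V)-c_2(V')=0$.
\end{proof}

With this holomorphic structure, $M=M(V)$ is a smooth rational projective threefold. The comparison of forms on $\PP(V)$ in the next proof follows \cite[Section 4]{GKZ}. We have to carry it through the blow-up.

\begin{lem}\label{lem:forms}
There is a K\"ahler form on $M$ which is invariant under an effective Hamiltonian $T$-action of GKM type with $4k$ fixed points.
\end{lem}

\begin{proof}
Let $X=\PP(V)$, with projection $\pi\colon X\to S$, and let $C=\bigcup C_i$. The submanifold $C$ is both $T$-invariant and holomorphic. Fix an invariant K\"ahler form $\omega_S$ on $S$ and an invariant Hermitian metric on $V$. Join an invariant unitary connection to the Chern connection by a linear path, and let $\Omega_t$, $t\in[0,1]$, be the Chern forms of the induced connections on $\OO_X(1)$. For large $\lambda$ the forms
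\[
\omega_t=\Omega_t+\lambda\,\pi^*\omega_S
\]
are symplectic, cohomologous and positive on $C$. The form $\omega_0$ is $T$-invariant, and $\omega_1$ is K\"ahler for the given complex structure $J_1$.

We claim that $J_1$ belongs to a smooth family of integrable complex structures $J_t$ on a neighbourhood of $C$, such that $C$ is complex, $\omega_t$ tames $J_t$, and $J_0$ is $T$-invariant. Consider the following data:
\begin{itemize}
\item an $\omega_t$-tame complex structure on $TX|_C$ which preserves $TC$;
\item a $\bar\partial$-operator on the resulting complex normal bundle of $C$;
\item a tubular neighbourhood whose differential along $C$ is complex linear.
\end{itemize}
As $C$ is a curve, the $\bar\partial$-operator is integrable, so these data define a complex structure near $C$ which is tamed by $\omega_t$. Each choice ranges over a contractible space, and for $t=0$ all of them can be made invariantly. For $t=1$ we conjugate $J_1$ by the fiberwise dilations of a tubular neighbourhood. This deforms it, through integrable structures which are constant along $C$, to the structure of its holomorphic normal bundle, which is of the above kind. After reparametrizing, the claim follows.

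The blow-ups $M_t$ of $X$ along $C$ with respect to $J_t$ form a smooth family. We have $M_1=M$, and $T$ acts on $M_0$. Let $E$ be the union of the exceptional divisors. Choose a smooth family of Hermitian metrics on $\OO(-E)$ which are trivial outside a small neighbourhood of $E$, invariant for $t=0$, and whose Chern forms $\theta_t$ are positive on the fibers of $E\to C$.

Near $E$, the pullback of $\omega_t$ is nonnegative on all complex lines, and it vanishes only on those tangent to these fibers. By compactness, for small $\delta>0$ and all $t$ the form $\omega_t+\delta\theta_t$ tames the complex structure on the support of $\theta_t$. So it is symplectic on $M_t$. These forms are cohomologous, the one for $t=0$ is invariant, and the one for $t=1$ is K\"ahler. Moser's theorem transports the action from $M_0$ to $M$. It is effective because it is so on $S$, and Hamiltonian because $M$ is simply-connected.

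It remains to check the weights. At the two fixed points of $X$ over $p_i$ they are, up to sign, $\tau_i$, $\tau_{i+1}$ and $2y_i=2\varphi_{i+1}\tau_i-2\varphi_i\tau_{i+1}$. One of these points lies on $C_i$ and the other on $C_{i+1}$, so each gives two fixed points of $M_0$. For the point on $C_i$, the new triples of weights are, up to sign,
\[
(\tau_i,\ \tau_{i+1},\ 2y_i\pm\tau_{i+1})\qquad\text{and}\qquad(\tau_i,\ 2y_i,\ 2y_i\pm\tau_{i+1}).
\]
Both are pairwise linearly independent, because $\varphi_i$ and $\varphi_{i+1}$ are nonzero integers by (A). The same holds for the point on $C_{i+1}$, with $\tau_i$ and $\tau_{i+1}$ interchanged.
\end{proof}

Together with Theorem \ref{thm:obstruction}, these lemmas give our main result.

\begin{thm}\label{thm:main}
For every sufficiently large odd $k$ there is a smooth rational projective threefold $M$ with $b_2(M)=2k-1$ and a K\"ahler form $\omega$ with the following properties:
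\begin{enumerate}[label=(\alph*)]
\item $(M,\omega)$ admits an effective Hamiltonian $T^2$-action of GKM type with $4k$ fixed points.
\item No compact K\"ahler manifold whose graded integer cohomology ring is isomorphic to that of $M$ admits a nontrivial holomorphic circle action.
\end{enumerate}
In particular, $M$ is not homotopy equivalent to any smooth projective variety with a nontrivial $\CC^*$-action, and every K\"ahler metric on a closed manifold homotopy equivalent to $M$ has finite isometry group.
\end{thm}

\begin{proof}
Take $(S,d)$ from Lemma \ref{lem:data} and $M=M(V)$ as above. Part (a) is Lemma \ref{lem:forms}, and part (b) is Theorem \ref{thm:obstruction}\,(b). An infinite isometry group of a closed manifold contains a circle, and Killing fields on a compact K\"ahler manifold are holomorphic. This gives the last statement.
\end{proof}

\begin{rem}
For the K\"ahler manifolds in (b), the theorem says that the identity component of the holomorphic automorphism group is unipotent. We do not claim that it is trivial. Also, as $\omega$ is K\"ahler, the examples say nothing about Karshon's question whether a Hamiltonian circle action with finitely many fixed points forces the hard Lefschetz property.
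\end{rem}

\end{document}
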